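# Exact off-shell equivalence between f(R) theories and Einstein gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known off-shell equivalence between $f(R)$ gravity and pure Einstein gravity is an identity between formal power series. We determine when it is exact. Consider a Lagrangian $F(R)=R+O(R^2)$ with $F''>0$ on closed Euclidean four-manifolds. We prove that an invertible covariant conformal redefinition turns its action into the Einstein–Hilbert action, for all metrics with scalar curvature in an interval $I$, if and only if $R^2/F(R)$ is smooth with positive derivative on $I$. Neither the curvature nor its derivatives need be small, and the asymptotic expansion of the map is a local perturbative redefinition. In Lorentzian signature we show that an exact equivalence is impossible, but that a local one holds up to an exponentially small error on analytic metrics.

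## I. Introduction

General Relativity (GR) agrees with all present tests of gravity [1], yet it is expected to receive higher-curvature corrections. The simplest of these are the $f(R)$ theories, which include the Starobinsky model [2]. They are usually studied by mapping them to GR *plus a scalar field* [3,4].

Effective field theory offers a different map. Terms that vanish on the Einstein equations can be removed, order by order, by redefining the metric [5–7], and no scalar is left over. Anselmi [8] proved this to all orders for terms quadratic in the field equations. He also resummed the redefinition into a square root for free fields and for linearized gravity. Bhattacharyya [9] gave a recurrence for a conformal factor that maps perturbative $f(R)$ gravity to GR, and asked whether such a factor exists beyond perturbation theory for $f$ of class $C^2$.

At the nonlinear level these results are formal. They do not say whether the series defines a map between metrics, on what domain, or whether the map is invertible. Recent work stresses that these questions matter. Kuntz and Liberati [10] distinguish local, branchwise and global off-shell equivalence. Pereira, Lobo and Mimoso [11] show that nondegenerate rules $g\mapsto\Omega^2(R)g$ have no finite-order local inverse and can be infinitely many to one.

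In this article we construct the exact, invertible map and find the curvature range on which it exists. To our knowledge it is the first nonperturbative result of this kind for the nonlinear theory. One step uses the deformation method of Moser [12], which Palais [13] applied to the Morse lemma. That lemma gives a normal form only near a critical point. Our domain is explicit, is independent of the manifold, and includes conformal classes that contain no critical point.

Section II states the result, and Sec. III solves the equation for the conformal factor. Sections IV and V establish the equivalence for the Starobinsky model and for general $f$. Section VI shows that the conditions are necessary. Section VII treats Lorentzian signature, and Sec. VIII scalar-tensor models and matter. The analytic details are in the appendices.

We drop the overall constant in all actions. Unless stated otherwise, $M$ is a closed connected four-manifold and metrics are smooth and positive definite, with the $C^\infty$ topology. We write $\Delta=\nabla^\mu\nabla_\mu$, $\|\cdot\|$ for the supremum norm and $H^k$ for Sobolev spaces. We use the standard $L^p$ and Schauder estimates for elliptic equations [14].

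## II. Einstein and f(R)-gravity models

The two actions are
$$S_E[g]=\int R\,dv,\qquad S_F[g]=\int F(R)\,dv,$$
where
$$F=R+f(R),\qquad f=h(R)R^2,\tag{1}$$
and $h$ is smooth. The perturbative model of [9] is the Taylor expansion of
$$F_\lambda(R)=\lambda^{-1}F(\lambda R)\sim R+\sum_{k\ge1}c_k\lambda^kR^{k+1}.\tag{2}$$

Let $I$ be a compact interval with $0$ in its interior. We call the theory *exactly equivalent to GR on $I$* if there is an open interval $J\supset I$ with the following property. For every $M$ there is a map $\Phi(g)=\Omega[g]^2g$, defined on all metrics whose scalar curvature takes values in $J$, such that:

1. $\Phi$ commutes with diffeomorphisms of $M$;
2. $\Phi$ is a smooth bijection onto an open set of metrics, with smooth inverse;
3. $S_E[\Phi(g)]=S_F[g]$.

**Theorem.** *Suppose that*
$$f'(R)/R>0\quad\text{on }I,\tag{3}$$
*which holds in particular if $F''>0$ on $I$. Then the theory is exactly equivalent to GR on $I$ if and only if*
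$$\frac{F}{R}>0\quad\text{and}\quad\frac{2F-RF'}{R}>0\quad\text{on }I.\tag{4}$$
*In that case $\Phi$ can be chosen with two further properties.*

*(a) Its image contains every metric with $\|\bar R\|<\epsilon$, where $\epsilon>0$ depends only on $F$ and $I$.*

*(b) The corresponding map $\lambda\Phi(g/\lambda)$ for the model (2) has a conformal factor with an asymptotic expansion $1+\sum_k\lambda^kP_k$ in $C^\infty$ as $\lambda\to0^+$. Each $P_k$ is a polynomial in $R$ and its covariant derivatives.*

*Without assumption (3), exact equivalence still requires (4), and also $f\ge0$ on $I$.*

Quotients at $R=0$ are understood as limits. Condition (4) says that $R^2/F$ is smooth with positive derivative. Its second half excludes de Sitter and anti-de Sitter vacua in $I$. The role of $2F-RF'$ for redundant operators on constant-curvature backgrounds was noted by Dietz and Morris [15].

For $F=R+\alpha R^2$ with $\alpha>0$, the equivalence holds exactly when $I\subset(-1/\alpha,\infty)$. This range extends past $R=-1/(2\alpha)$, where the usual Einstein frame $F'(R)g$ degenerates. For $F=e^R-1$ it holds exactly when $I\subset(-\infty,x_*)$, where $x_*\approx1.59$ is the positive root of $x=2(1-e^{-x})$.

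## III. The field redefinition in closed form

Let $L=R-6\Delta$ be the conformal Laplacian. For $\bar g=\Omega^2g$,
$$\bar R=\Omega^{-3}L\Omega,\qquad S_E[\bar g]=\int\Omega L\Omega\,dv.\tag{5}$$
The master equation of [9] is therefore $\Omega L\Omega\circeq F(R)$, where $\circeq$ denotes equality up to a divergence.

Put $X=h(R)L$. In any signature $(X\psi)L\psi'\circeq\psi L(X\psi')$ for all functions $\psi,\psi'$. Also $L1=R$, where $1$ is the constant function. Hence every polynomial $p$ satisfies
$$\big(p(X)1\big)\,L\big(p(X)1\big)\circeq R\;p(X)^2\,1.\tag{6}$$
Since $R(1+X)1=F(R)$, the master equation is solved to all orders in $\lambda$ by
$$\boxed{\ \Omega=\sqrt{1+h(R)L}\;\,1\ }\tag{7}$$
This is the nonlinear counterpart of the square root in [8]. For the model (2) it gives
$$P_1=\tfrac12c_1R,\qquad P_2=\tfrac12c_2R^2+\tfrac18c_1^2\,(6\Delta R-R^2),\tag{8}$$
in agreement with [9]. All higher terms of (7) are polynomial as well. The recurrence of [9] instead produces $\frac98c_1^3(\Delta R)^2/R$ at third order, which is singular where $R$ vanishes.

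In Euclidean signature (7) has an exact meaning. Suppose that $h>0$ and $V:=1+hR>0$ on $M$, and let $V_\pm$ be the maximum and minimum of $V$. The operator
$$A=1+hL=V-6h\Delta$$
is self-adjoint on $L^2(h^{-1}dv)$, and $A\ge V_-$. If $(s+A)y=\psi$ with $s\ge0$, evaluation at the extrema of $y$ gives
$$\min\frac{\psi}{s+V}\le y\le\max\frac{\psi}{s+V}.\tag{9}$$
So $(s+A)^{-1}$ preserves positivity, and so does
$$A^{-1/2}=\frac1\pi\int_0^\infty(s+A)^{-1}\frac{ds}{\sqrt s}.\tag{10}$$
The function $\Omega=A^{1/2}1=A^{-1/2}V$ is smooth, because it lies in the domain of every power of $A$. By (9) and (10) it is positive, with
$$V_-\le\Omega^2\le V_+.\tag{11}$$
Using the inner product of $L^2(h^{-1}dv)$, we find
$$S_E[\Omega^2g]=\big(\Omega,(A-1)\Omega\big)=\big(A1,(A-1)1\big)=\int(1+hR)R\,dv=S_F[g].\tag{12}$$

If $f$ is only $C^2$, then $h$ is continuous. The same argument, with the weak maximum principle, gives $\Omega\in H^1$ obeying (11) and (12), where $S_E$ is read as $\int(6|\nabla\Omega|^2+R\Omega^2)dv$. This answers the question of [9] in Euclidean signature whenever $h>0$ and $F/R>0$.

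The exact solution is not in general the sum of its series. For constant $h=\alpha$, the spectral theorem gives $\|L^n1\|_{L^2}^{1/n}\to\infty$ unless $1$ is a finite sum of eigenfunctions of $L$. Apart from that case, the series diverges in $L^2$ for every $\alpha\ne0$.

## IV. Equivalence of the Starobinsky model with Einstein gravity

Equation (12) is an equivalence only if the map can be inverted. Take $h=\alpha>0$, call the map (7) $\Phi_\alpha$, and let
$$\mathcal D=\{g:\ 1+2\alpha R>0\}.$$
We show that $\Phi_\alpha$ is injective on all of $\mathcal D$.

The map preserves conformal classes. Fix $g_0$, and write $g=u^2g_0$ and $\Phi_\alpha(g)=\bar u^2g_0$. Conformal covariance of $L$ gives
$$\bar u=A_u^{1/2}u,\qquad A_u=uAu^{-1}=1+\alpha u^{-2}L_{g_0}.$$
Define $v_s[u]=(s+A_u)^{-1}u$ and $G[u]=A_u^{-1/2}u$. On $\mathcal D$ we have $V>1/2$, so (9) and (10) give
$$0<v_s[u]\le\frac{u}{s+1/2},\qquad G[u]=\frac1\pi\int_0^\infty v_s[u]\frac{ds}{\sqrt s}\ge\frac{u}{\sqrt{V_+}},\tag{13}$$
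$$\bar u=\frac1\pi\int_0^\infty\big(u-s\,v_s[u]\big)\frac{ds}{\sqrt s}.\tag{14}$$

Let $u_1\ne u_2$ define metrics in $\mathcal D$, and let $c>1$ be the larger of $\max(u_2/u_1)$ and $\max(u_1/u_2)$. After relabelling, $c=u_2(x_0)/u_1(x_0)$ at some point $x_0$. The function $w=cu_1$ also defines a metric in $\mathcal D$. The ratio $\xi=u_2/w$ satisfies $c^{-2}\le\xi\le1$ and $\xi(x_0)=1$.

We first compare $u_2$ with $w$. The function $v_s[u]$ solves $[(s+1)u^2+\alpha L_{g_0}]v=u^3$. Subtracting two such equations and using (13), we obtain
$$\begin{aligned}(s+A_w)\big(v_s[w]-v_s[u_2]\big)&=w-w^{-2}\big[u_2^3+(s+1)(w^2-u_2^2)v_s[u_2]\big]\\&\ge w(1-\xi)\Big[1-\frac{\xi+\xi^2}{2s+1}\Big]\\&\ge-\frac{1-c^{-2}}{8s}\,w.\end{aligned}$$
In the last step the bracket is at least $-\max(1-2s,0)$, and $s(1-2s)\le1/8$. Positivity of the resolvent now gives
$$s\big(v_s[w]-v_s[u_2]\big)\ge-\tfrac18(1-c^{-2})\,v_s[w].$$
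We insert this into (14) at $x_0$, where $u_2=w$, and find
$$(\bar u_2-\bar w)(x_0)\ge-\tfrac18(1-c^{-2})\,G[w](x_0).\tag{15}$$

Next we compare $w$ with $u_1$. With $Y=A_{u_1}-1$, scaling gives
$$\bar w=(c^2+Y)^{1/2}u_1,\qquad G[w]=c^2(c^2+Y)^{-1/2}u_1.$$
The function $(y+Y)^{-1/2}u_1$ decreases pointwise in $y\ge1$, by (10) and $\partial_sv_s=-(s+A_{u_1})^{-2}u_1\le0$. Hence
$$\bar w-\bar u_1=\frac12\int_1^{c^2}(y+Y)^{-1/2}u_1\,dy\ge\tfrac12(1-c^{-2})\,G[w].\tag{16}$$
Adding (15) and (16) yields
$$(\bar u_2-\bar u_1)(x_0)\ge\tfrac38(1-c^{-2})\,G[w](x_0)>0.\tag{17}$$
This proves injectivity.

We also need to bound the original curvature by the new one. By (5), $\Omega^3\bar R=L\Omega=A^{1/2}R$, so $R=A^{-1/2}(\Omega^3\bar R)$. Since $A^{-1/2}$ preserves positivity and $A^{-1/2}\Omega=1$, Eq. (11) gives $\|R\|\le(1+\alpha\|R\|)\|\bar R\|$. Thus
$$\|R\|\le\frac{\|\bar R\|}{1-\alpha\|\bar R\|}\qquad\text{if }\alpha\|\bar R\|<1.\tag{18}$$

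Appendix A deduces from (17) and (18) that $\Phi_\alpha$ is a diffeomorphism of $\mathcal D$ onto an open set, and that this set contains every metric with $\alpha\|\bar R\|<1/3$.

## V. Equivalence of general f(R) theories with Einstein gravity

We now assume (3) and (4) and deform the theory into a Starobinsky model. In terms of $h$ the assumptions read
$$2h+Rh'>0,\qquad R^2h'<1,\qquad1+hR>0.\tag{19}$$
They hold on some interval $[a,b]$ containing $I$ in its interior. The first of them implies $h>0$ there.

We begin by changing $h$ outside this interval. By the third inequality we can pick $1<\nu<2$ with $\nu h(a)|a|<1$. For $0<\alpha<\min\{h(a),h(b)\}$, set
$$\tilde h=\begin{cases}\max\{\alpha,\ h(a)(a/R)^\nu\},&R<a,\\ h,&a\le R\le b,\\ \max\{\alpha,\ h(b)\,b/R\},&R>b.\end{cases}$$
The first two inequalities in (19) hold on every piece. For example, on the left power-law piece
$$2\tilde h+R\tilde h'=(2-\nu)\tilde h>0,\qquad R^2\tilde h'=\nu\tilde h|R|\le\nu h(a)|a|<1.$$
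That piece reaches the value $\alpha$ at a point $R_\alpha$ with $\alpha|R_\alpha|=h(a)|a|(a/R_\alpha)^{\nu-1}$, which tends to zero with $\alpha$. We fix $\alpha$ so small that $R_\alpha>-1/(2\alpha)$.

The two inequalities are strict and linear in $(\tilde h,\tilde h')$, so they survive a sufficiently fine mollification near the four corners. The resulting smooth $\tilde h$ has three properties:

- it obeys the first two inequalities of (19) on all of $\mathbb R$;
- it equals $h$ on an open interval $J$ with $I\subset J\subset(a,b)$;
- it equals $\alpha$ outside a compact subset of $(-1/(2\alpha),\infty)$.

For $0\le t\le1$ define $h_t=(1-t)\tilde h+t\alpha$ and $F_t=R+h_tR^2$, together with
$$q_t=2h_t+Rh_t',\qquad m_t=\frac{2(1-R^2h_t')}{q_t},\qquad j_t=\frac{(\tilde h-\alpha)R}{q_t}.$$
The functions $q_t$ and $m_t$ are bounded above and below by positive constants. The function $j_t$ has compact support and vanishes at $R=0$.

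Under $\partial_tg=2\sigma g$ we have $\partial_tdv=4\sigma\,dv$ and $\partial_tR=-2\sigma R-6\Delta\sigma$. Moreover,
$$F_t'-1=Rq_t,\qquad4F_t-2RF_t'=Rq_tm_t,\qquad\partial_tF_t=-Rq_tj_t.$$
Since $\int\Delta\sigma\,dv=0$, it follows that
$$\frac d{dt}S_{F_t}[g_t]=\int Rq_t\,\big(m_t\sigma-6\Delta\sigma-j_t\big)\,dv.$$
The action is therefore constant along the flow
$$\partial_tg=2\sigma g,\qquad\big(m_t(R)-6\Delta\big)\sigma=j_t(R).\tag{20}$$

The second equation determines $\sigma$ uniquely, because $m_t>0$. The maximum principle gives $\|\sigma\|\le\|j_t/m_t\|\le C\min(1,\|R\|)$. Here and below in this section $C$ depends only on $\tilde h$. Eliminating $\Delta\sigma$, we get
$$\partial_tR=j_t(R)-\big(2R+m_t(R)\big)\sigma.\tag{21}$$
Consequently $|\partial_tR|\le C\|R\|$, and
$$\|R_t\|\le e^{C|t-t'|}\,\|R_{t'}\|.\tag{22}$$

Appendix B uses these bounds to show that the flow exists on all of $[0,1]$, forwards and backwards, for every metric. Its time-one map $\Theta$ is thus a diffeomorphism of the space of metrics. By uniqueness of the flow, $\Theta$ commutes with diffeomorphisms of $M$.

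At $R=-1/(2\alpha)$ we have $j_t=0$ and $m_t=1/\alpha$. At each point of $M$, this value is therefore a constant solution of the ordinary differential equation (21), and no other solution can reach it. Hence $\Theta(\mathcal D)=\mathcal D$.

Metrics with curvature in $J$ form an open subset of $\mathcal D$, on which $S_{F_0}=S_F$. On this set we define
$$\Phi=\Phi_\alpha\circ\Theta.\tag{23}$$
Then
$$S_E[\Phi(g)]=S_{F_1}[\Theta(g)]=S_{F_0}[g]=S_F[g],$$
and all three requirements of Sec. II hold.

If $\|\bar R\|<\epsilon\le1/(3\alpha)$, then $\bar g$ has a preimage in $\mathcal D$. By (18) and (22) this preimage obeys $\|R\|\le\frac32e^C\epsilon$, so its curvature lies in $J$ for small $\epsilon$. This proves (a). Property (b) is proved in Appendix C.

## VI. Necessity of the conditions

Suppose that the theory is exactly equivalent to GR on $I$. The products of Berger spheres with a circle are homogeneous metrics on $S^3\times S^1$, and after scaling they realize every value of $R$.

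On such a metric, covariance forces $\Omega$ to be constant. For $R\neq0$, equality of the actions then gives
$$\Omega^2=F(R)/R,\qquad\bar R=R^2/F(R).$$
Hence $F/R>0$ on $J$.

The map $\Phi$ sends the ray of constant multiples of this metric into itself, and its differential is injective. So $d\bar R/dR\ne0$ for $R\ne0$. This derivative is continuous and equals $1$ at $R=0$, so it is positive on $J$. That is the second condition in (4).

To show that $f\ge0$, take a flat torus with a $2\pi$-periodic coordinate $x$. On its conformal class $S_E\ge0$ by (5), so $S_F\ge0$ on the domain of $\Phi$.

Let $\rho(x)$ be smooth and periodic, with zero mean and values in $J$. Solve $-6\kappa''=\rho$ with $\kappa$ periodic, and take the conformal factor $u=1+n^{-2}\kappa(nx)$. Its curvature is $\rho(nx)u^{-3}$, which lies in $J$ for large integers $n$. Letting $n\to\infty$ shows that the mean of $f(\rho)$ is nonnegative.

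Now let $\rho$ approach a step function equal to $R_1\in I$ on a small fraction $\theta$ of the period, and to $-\theta R_1/(1-\theta)$ elsewhere. This gives $\theta f(R_1)+O(\theta^2)\ge0$, so $f(R_1)\ge0$. In particular a tachyonic model, $f''(0)<0$, is never exactly equivalent to GR. This completes the proof of the theorem.

## VII. Scenario in Lorentzian signature

The Euclidean signature in the theorem is essential. Let $h(0)\neq0$, and use signature $(-+++)$. Consider any redefinition, conformal or not and local or not, that fixes the Minkowski metric and whose derivative there is translation invariant, that is, a Fourier multiplier $T(p)$.

Minkowski space is stationary for both actions. Their equality would therefore require the quadratic parts to obey
$$Q_F(p)=T(p)^\dagger Q_E(p)\,T(p)\tag{24}$$
for almost every $p$.

For $p^2\ne0$, split the perturbation into a gauge part, a transverse traceless part $\gamma_{\mu\nu}$, and a transverse pure-trace part with trace $\tau$. The linearized scalar curvature is $p^2\tau$, and
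$$Q_F=-\tfrac14p^2\,\gamma^*_{\mu\nu}\gamma^{\mu\nu}+\tfrac16p^2\big(1+6h(0)p^2\big)|\tau|^2.$$
The form $Q_E$ is the same expression with $h(0)=0$.

For either sign of $h(0)$ there is an open set of momenta on which $1+6h(0)p^2<0$. There $Q_F$ has one more positive, or one more negative, direction than $Q_E$. A pullback cannot increase either number, so (24) is impossible.

What survives is an exponentially accurate local map. Consider the model (2) with $F$ analytic near $0$, and let $g$ be real analytic near a compact region $K$.

Cover $K$ by finitely many complex polydiscs on which the coefficients of $X=hL$ are holomorphic and $O(\lambda)$. Apply Cauchy's estimate $k$ times, shrinking the radii in $k$ equal steps. This gives
$$|X^k1|\le(B\lambda k^2)^k\quad\text{on }K,$$
with $B$ independent of $k$ and of small $\lambda$. Let $N$ be the largest integer with $4eB\lambda N^2\le1$. Then $|X^k1|\le e^{-k}$ for $k\le2N$.

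Let $p_N$ be the Taylor polynomial of $\sqrt{1+x}$ of degree $N$, and put $\Omega_N=p_N(X)1$. This factor is positive on $K$, since $\frac12\sum_{k\ge1}e^{-k}<1$. We have
$$p_N^2=1+x+\sum_{k=N+1}^{2N}b_kx^k,\qquad\sum|b_k|\le\Big(\sum_{n\ge0}\big|\tbinom{1/2}{n}\big|\Big)^2=4.$$
Equation (6) now gives, on $K$,
$$\Omega_NL\Omega_N\circeq F_\lambda(R)+\mathcal E,\qquad|\mathcal E|\le4|R|\exp\Big(-\frac1{\sqrt{4eB\lambda}}\Big).\tag{25}$$

## VIII. Scalar-tensor models and the presence of matter

Return to Euclidean signature, and assume $F''>0$ on $J$. Write the Brans–Dicke field as $\phi=F'(\chi)$ with $\chi\in J$. Its potential is $\chi F'(\chi)-F(\chi)$. By Taylor's formula the Brans–Dicke Lagrangian equals $F(R)-\zeta^2$, where
$$\zeta=(\chi-R)\Big[\int_0^1(1-s)F''\big(\chi+s(R-\chi)\big)ds\Big]^{1/2}.$$
Since $\partial_\chi(\zeta^2)=F''(\chi)(\chi-R)$, the function $\zeta$ has positive derivative in $\chi$.

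The change of variables $(g,\chi)\mapsto(\bar g,\bar\zeta)=(\Phi(g),\Omega^{-2}\zeta)$ is therefore invertible onto its image, and
$$S_{BD}=S_E[\bar g]-\int\bar\zeta^2\,d\bar v.$$
So the Brans–Dicke model is exactly GR together with an algebraic field that vanishes on shell. Where $\phi>0$, the same follows for the Einstein-scalar model by the usual rescaling $g\mapsto\phi g$.

A general matter action becomes $S_m[\Phi^{-1}(\bar g),\Psi]$, which is well defined but nonlocal. Conformally invariant terms, such as the Yang–Mills action and the square of the Weyl tensor $W$, are unchanged. In particular, for $\alpha>0$, Euclidean quadratic gravity $R+\alpha R^2+\beta W^2$ is exactly equivalent to Einstein–Weyl gravity $R+\beta W^2$ on every compact interval $I\subset(-1/\alpha,\infty)$.

## IX. Discussion and future work

We have turned the formal equivalence between $f(R)$ gravity and GR into an exact change of variables in Euclidean signature. For convex Lagrangians we have found its precise range. In Lorentzian signature the scalaron pole obstructs an exact equivalence, and (25) bounds the error of a local one.

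Some questions remain open. For nonconvex models there is a gap between the necessary condition $f\ge0$ and our assumption (3). We have not treated boundaries or a cosmological constant. We have also not computed the Jacobian of $\Phi$, so we make no claim about quantum equivalence.

## Appendix A: The inverse of the Starobinsky map

*Regularity.* Suppose that $A_u\ge1/2$ and that multiplication by $u^{\pm2}$ is bounded on $H^j$ for $0\le j\le k$. Then the domain of $A_u^{j/2}$ is $H^j$ for $0\le j\le k+2$, with norms comparable in terms of these bounds. For $j=0,1$ this describes the Hilbert space and the form domain. The step from $j$ to $j+2$ is elliptic regularity for $L_{g_0}$.

For continuous positive $u$, the multiplier hypothesis holds with $k=2$ if $u\in W^{2,p}$ with $p>4$. It holds with $k\ge3$ if $u\in H^k$.

If $\bar u$ is smooth, it follows that $u=A_u^{-1/2}\bar u\in H^{k+2}$. By iteration $u$ is smooth, and each of its Sobolev norms is bounded in terms of $\min u$, $\|u\|_{W^{2,p}}$ and Sobolev norms of $\bar u$.

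*Smooth dependence.* For smooth data the spectral theorem gives
$$\|(s+A_u)^{-1}\|_{H^k\to H^{k+\theta}}\le C(1+s)^{\theta/2-1},\qquad0\le\theta\le2.$$
Let $k\ge3$. A small change of $g_0$ in $H^{k+2}$ and of $u$ in $H^k$ changes $A_u$ by a small operator $E:H^{k+2}\to H^k$, which depends smoothly on the data. The Neumann series
$$(s+A_u+E)^{-1}=(s+A_u)^{-1}\sum_{n\ge0}\big[-E(s+A_u)^{-1}\big]^n$$
converges uniformly in $s$. By (10), $(A_u+E)^{-1/2}:H^k\to H^{k+1/2}$ depends smoothly on the data. As $\Omega=A^{-1/2}(1+\alpha R)$, the map $\Phi_\alpha$ is smooth.

*Local inverse.* A metric $u^2\bar g\in\mathcal D$ is a preimage of $\bar g$ exactly when
$$u=\mathcal T(\bar g,u):=(1+\alpha u^{-2}L_{\bar g})^{-1/2}\,1.$$
At a smooth solution, $\mathcal K=\partial_u\mathcal T$ maps $H^k$ into $H^{k+1/2}$ for every $k\ge3$. So $\mathcal K$ is compact on $H^k$, and any $\psi$ with $\mathcal K\psi=\psi$ is smooth.

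Take $g_0=\bar g$ and differentiate the identity $u=A_u^{-1/2}\bar u(u)$. This gives $(1-\mathcal K)\psi=A_u^{-1/2}D\bar u(\psi)$, so $\mathcal K\psi=\psi$ implies $D\bar u(\psi)=0$. Now apply (17) to the pair $u$, $u+\delta\psi$, use the lower bound on $G$ in (13), and let $\delta\to0$. We get $\|D\bar u(\psi)\|\ge c_0\|\psi\|$ with $c_0>0$, so $\psi=0$.

By the Fredholm alternative, $1-\mathcal K$ is invertible on $H^k$. For each $k\ge5$ the implicit function theorem gives $u\in H^k\subset C^2$ as a smooth function of nearby $\bar g\in H^{k+2}$. For smooth $\bar g$ these solutions are smooth and lie in $\mathcal D$. By injectivity they coincide with $\Phi_\alpha^{-1}$. Hence the image is open and the inverse is smooth.

*The image.* Within a conformal class, let $\mathcal V$ be the set of metrics with $\alpha\|\bar R\|<1/3$. It is connected, because any two of its members can be scaled up until the segment joining their conformal factors lies in $\mathcal V$. It meets the image, because $\Omega[cg]\to1$ in $C^\infty$ as $c\to\infty$.

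It remains to show that the image is closed in $\mathcal V$. Suppose that points $\bar u_n$ of the image converge in $\mathcal V$. By (18), their preimages eventually satisfy $\alpha\|R_n\|\le r<1/2$ for a fixed $r$. By (11), the $u_n$ are then bounded above and below.

The equation $L_{g_0}u_n=R_nu_n^3$ bounds $u_n$ in $W^{2,p}$, and the regularity statement above bounds it in every $H^k$. A subsequence converges to a preimage in $\mathcal D$. Therefore the image contains $\mathcal V$.

## Appendix B: Existence of the flow

Write $g_t=e^{2\varphi}g$. By Schauder theory, the solution $\sigma$ of (20) lies in $C^{k+2,1/2}$ and depends smoothly on $t$ and on $g,\varphi\in C^{k+2,1/2}$. Thus $\partial_t\varphi=\sigma$ is a smooth ordinary differential equation in each of these Banach spaces. It has unique local solutions, which depend smoothly on $g$.

On the interval of existence, $\sigma$ and $\varphi$ are bounded, and so is $R_t$ by (22). Apply $L^p$ estimates first to $L_ge^\varphi=R_te^{3\varphi}$ and then to (20). This bounds $\varphi$ and $\sigma$ in $C^{1,1/2}$.

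Suppose that both are bounded in $C^{k,1/2}$. Differentiating (21) in space and using Gronwall's inequality bounds $R_t$ in $C^{k,1/2}$. Schauder estimates for the same two equations then bound $\varphi$ and $\sigma$ in $C^{k+2,1/2}$.

By induction no norm blows up, so the solution is smooth and extends to all of $[0,1]$. The argument works in both time directions, and the backward flow gives the smooth inverse of $\Theta$.

## Appendix C: The asymptotic expansion

Run the flow from $g/\lambda$, and write $g_t=e^{2\varphi}g/\lambda$. With all derivatives taken with respect to $g$, Eq. (20) becomes $\partial_t\varphi=\sigma$, where
$$\big[m_t(\rho)-6\lambda e^{-2\varphi}(\Delta+2\nabla\varphi\cdot\nabla)\big]\sigma=j_t(\rho),\tag{26}$$
$$\rho=\lambda e^{-2\varphi}\big(R-6\Delta\varphi-6|\nabla\varphi|^2\big).$$
We have $m_t(0)>0$, $j_t(0)=0$ and $\varphi(0)=0$. So there is a unique formal solution $\varphi=\sum_{n\ge1}\lambda^n\varphi_n(t)$, in which $\partial_t\varphi_n$ is determined by the lower orders. Each $\varphi_n$ is a polynomial in $R$ and its covariant derivatives. The truncation $\varphi^{(N)}$, with $\sigma=\partial_t\varphi^{(N)}$, satisfies (26) up to $O(\lambda^{N+1})$ in every $H^k$.

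Fix $k\ge3$ and use the norm $\|\varphi\|_\lambda=\|(1-\lambda\Delta)\varphi\|_{H^k}$. Uniformly for $0<\lambda\le1$, it controls the $H^k$ norms of $\varphi$, $\lambda^{1/2}\nabla\varphi$ and $\lambda\nabla^2\varphi$. The operator $m_t(0)-6\lambda\Delta$ is an isomorphism from this norm to $H^k$, also uniformly.

The operator in (26) differs from it by $O(\lambda+\|\varphi\|_\lambda)$. Since $H^k$ is an algebra, both that operator and $j_t(\rho)$ are uniformly Lipschitz in $\varphi$. Hence, for small $\lambda$, the map $\varphi\mapsto\sigma$ is uniformly Lipschitz on a fixed small ball. Gronwall's inequality keeps the true solution in this ball and gives $\|\varphi-\varphi^{(N)}\|_\lambda=O(\lambda^{N+1})$.

The remaining factor in (23) is $(1+\alpha\lambda L_{g'})^{1/2}1$, where $g'=e^{2\varphi(1)}g$ tends to $g$ in $C^\infty$. For $x\ge-1/2$ we have $|\sqrt{1+x}-p_N(x)|\le C_N|x|^{N+1}$. By the spectral theorem and elliptic estimates, this factor equals $p_N(\alpha\lambda L_{g'})1+O(\lambda^{N+1})$ in every $H^k$. Substituting the expansion of $\varphi(1)$ proves (b).

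Finally, scaling makes $P_1$ a multiple of $R$, and $P_2$ a combination of $R^2$ and $\Delta R$. The equality of actions fixes $\int RP_1\,dv$ and then $\int RP_2\,dv$. The functionals $\int R^3dv$ and $\int R\Delta R\,dv$ are independent, so $P_1$ and $P_2$ are given by (8). The exact map thus reproduces the two coefficients displayed in [9].
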